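# ON SPONTANEOUS COMPACTIFICATION AS THE FINAL STATE IN MULTIDIMENSIONAL COSMOLOGY

Claude

*Autonomous unpublished manuscript*

**Abstract**

Cosmological models on a product of $n\ge2$ Einstein spaces are studied for arbitrary initial data. The sources are a cosmological constant and scalar fields, with a general potential which may depend on the scale factors and need not be positive. Bleyer and Zhuk showed that exactly static inner spaces must obey a master equation. We prove that the same equation governs the final state. Under a condition on the external space alone, every solution with bounded scalar fields either collapses or approaches solutions of the master equation. Except for a null set of values of the cosmological constant, some factor spaces then inflate at a common rate and the others come to rest. For the monopole potential all limits are found, and almost every non-collapsing solution ends in one of at most $2^{n-1}$ explicitly characterized vacua. For a free scalar field the classification holds for all signs of the curvatures.

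## 1 Introduction

A multidimensional cosmology has to explain why the extra dimensions do not take part in the expansion. One answer is spontaneous compactification, in which their scale factors are constant. Bleyer and Zhuk [1] treated $n$ Einstein spaces with a general potential and obtained a necessary condition for such solutions, which they called the master equation. It concerns very special initial data. It does not say whether other solutions approach the static ones, or what they do otherwise.

Later work has mostly been local or numerical. Static inner spaces are stable against small homogeneous perturbations at minima of the Einstein-frame potential [2,3]. For the monopole ansatz of Freund and Rubin [4], the linear spectrum is known for one inner space [5] and for products of spaces of equal dimension [6]. The decay of the unstable vacua was followed numerically for one inner sphere [7–9]. The global theorems known to us have a different scope. Wald's no-hair theorem [10] and its extension to scalar potentials [11] treat non-positive spatial curvature, where nothing compactifies. Two-component vacuum models were analysed in [12] for $\Lambda=0$ and in [13] for $\Lambda>0$. Scaling attractors of multi-exponential potentials were obtained in [14] under conditions on the couplings.

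The aim of this paper is to find the *final state of the general $n$-component model, with arbitrary curvatures of the inner spaces and arbitrary initial data*. We show that *asymptotic spontaneous compactification of a subset of the inner spaces is the only alternative to collapse*, as long as the scalar fields stay bounded. The subset may be empty, and it is selected by the solution itself. We also decide *which solutions of the master equation are reached with positive probability*.

The difficulty is that inner spaces may grow without bound, and conceivably shrink again later. The usual Lyapunov function, the Hubble rate in the Einstein frame, gives no information in this regime. We use instead one Einstein frame for each subset of the inner spaces, and show that one of the resulting functions is always monotone on the limit set. The tools are standard: monotone functions on invariant strata [15], their combination with Sard's theorem [16], and the Łojasiewicz method [17].

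Section 2 introduces the model and the monotone functions. The general potential is treated in Section 3, the monopole potential in Section 4, and the free scalar field in Section 5. The results are summarized in the conclusions. Two estimates are proved in Appendices A and B.

## 2 Model, Master Equation and Monotone Functions

On $\mathbb R\times M_1\times\dots\times M_n$, $n\ge2$, we take the metric

$$g=-dt\otimes dt+\sum_{i=1}^n a_i^2(t)\,g_{(i)},\qquad a_i=e^{\beta^i}.\tag{1}$$

Here $M_i$ is a complete Einstein space of dimension $d_i$, with Ricci tensor $k_ig_{(i)}$ and scalar curvature $\theta_i=d_ik_i$. We put $N=\sum d_i$ and $v=\prod a_i^{d_i}$. The external space is $M_1$, and $d_1\ge2$ throughout.

The sources are a cosmological constant $\Lambda$, scalar fields $\varphi\in\mathbb R^s$ with potential $\tilde V(\beta,\varphi)$, and a free scalar field $\chi$. Either kind of field may be absent. With lapse $\nu$, the Lagrangian of [1] reads

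$$\frac{v}{2\nu}\Big[\sum d_i(\dot\beta^i)^2-\Big(\sum d_i\dot\beta^i\Big)^2+|\dot\varphi|^2+\dot\chi^2\Big]-\nu vW,\qquad W=-\frac12\sum\theta_ia_i^{-2}+\tilde V+\Lambda .\tag{2}$$

We use proper time, $\nu=1$, and write

$$H_i=\dot\beta^i,\quad \Theta=\sum d_iH_i,\quad \pi=\dot\varphi,\quad p=\dot\chi,\quad W_i=\partial W/\partial\beta^i .$$

The equations of motion and the constraint are

$$\dot H_i+\Theta H_i=S-\frac{W_i}{d_i},\qquad S=\frac{2W+\sum_kW_k}{N-1},\tag{3}$$

$$\dot\pi+\Theta\pi=-\nabla_\varphi W,\qquad \dot p+\Theta p=0,\tag{4}$$

$$\Theta^2-\sum d_iH_i^2-|\pi|^2-p^2=2W .\tag{5}$$

Summing (3) with weights $d_i$ gives

$$\dot\Theta=-\Theta^2+S+2W=S-\sum d_iH_i^2-|\pi|^2-p^2 .\tag{6}$$

By (3), a static space $M_j$ requires $W_j/d_j=S$, that is

$$\frac{N-1}{d_j}\Big(\theta_ja_j^{-2}+\frac{\partial\tilde V}{\partial\beta^j}\Big)=\sum_k\frac{\partial\tilde V}{\partial\beta^k}+2(\tilde V+\Lambda).\tag{7}$$

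This is the *master equation* of [1].

Our only standing assumption on the potential is that it has regular limits when some spaces become infinitely large.

**(A)** *For some $\epsilon>0$, as a function of $x_i=a_i^{-\epsilon}$ and $\varphi$, $W$ extends to a $C^2$ function on $\mathbb R^n\times\mathbb R^s$. It is $C^\infty$ on each open face of $\{x\ge0\}\times\mathbb R^s$.*

An open face is a set on which prescribed $x_i$ vanish and the others are positive. We call $W$ *analytic* if it is real analytic on each open face.

Every finite sum of terms $c(\varphi)\prod a_i^{-r_i}$, with smooth $c$ and real $r_i\ge0$, satisfies (A) for small $\epsilon$. It is analytic if the coefficients are. This includes the curvature terms, potentials $U(\varphi)$, and the monopole and Casimir potentials of [1], with coefficients of either sign.

Let $\mathcal P$ be the set of points $z=(x,H,\varphi,\pi,p)$ with $x\ge0$ which satisfy (5). Equations (3), (4), $\dot\varphi=\pi$ and $\dot x_i=-\epsilon H_ix_i$ define a $C^1$ vector field which preserves $\mathcal P$ and each face. Note that $W_i=-\epsilon x_i\,\partial W/\partial x_i$ vanishes where $x_i=0$. The *physical* solutions are those with all $x_i>0$. Null sets of initial data refer to Lebesgue measure on the hypersurface (5).

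Now fix a subset $J\subset\{2,\dots,n\}$. Let $E$ be its complement in $\{1,\dots,n\}$ and let $m=\sum_{i\in E}d_i\ge2$. Define

$$h=\frac1m\sum_{i\in E}d_iH_i,\qquad \psi=\sum_{j\in J}d_jH_j,\qquad P=\Theta-h=(m-1)h+\psi,$$

$$\omega=\prod_{j\in J}a_j^{-d_j/(m-1)},\qquad L_J=\omega P .\tag{8}$$

The function $L_J/(m-1)$ is the mean Hubble rate in the $(m+1)$-dimensional Einstein frame. It is continuous on all of $\mathcal P$, and vanishes if $x_j=0$ for some $j\in J$.

Put $q=((\beta^j)_{j\in J},\varphi)$ and $u=\dot q$. Define a constant positive definite matrix $G$ and a quantity $\sigma\ge0$ by

$$u\cdot Gu=\sum_{j\in J}d_jH_j^2+\frac{\psi^2}{m-1}+|\pi|^2,\qquad \sigma^2=\sum_{i\in E}d_i(H_i-h)^2+p^2 .$$

Then the constraint (5) becomes

$$\frac m{m-1}P^2=2W+u\cdot Gu+\sigma^2 .\tag{9}$$

From (3) and (6) we get $\dot P=-\Theta P+2W+\frac1m\sum_{E}W_i$. Eliminating $2W$ by (5),

$$\dot P=h\psi-\sum_{j\in J}d_jH_j^2-|\pi|^2-\sigma^2+\frac1m\sum_{i\in E}W_i .$$

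Since $\dot\omega=-\omega\psi/(m-1)$, it follows that

$$\dot L_J=-\omega\Big[u\cdot Gu+\sigma^2-\frac1m\sum_{i\in E}W_i\Big]\tag{10}$$

wherever $x_j>0$ for all $j\in J$.

Two kinds of rest points will occur as final states.

a) A *de Sitter vacuum of type $J$* is a rest point with $x_i=0$, $H_i=h\ne0$ for $i\in E$, with $x_j>0$, $H_j=0$ for $j\in J$, and with $\pi=p=0$. Its geometry is $(m+1)$-dimensional de Sitter space times the static product of the $M_j$, $j\in J$. By (3) and (4) it is determined by

$$W_j/d_j=S=mh^2\quad(j\in J),\qquad\nabla_\varphi W=0 .\tag{11}$$

These equations contain the master equation (7) for $j\in J$. They are equivalent to $2W=m(m-1)h^2$, $W_j=2d_jW/(m-1)$ and $\nabla_\varphi W=0$. In terms of the effective potential [3]

$$U_J(q)=\omega^2\,W\big|_{x_E=0}$$

they read

$$\nabla U_J=0,\qquad U_J=\frac{m}{2(m-1)}L_J^2>0 .\tag{12}$$

b) A *static vacuum* is a rest point with $H=\pi=p=0$. By (3)–(5), $W$, $S$, all $W_i$ and $\nabla_\varphi W$ vanish there, so (7) holds again. In this case $-\Lambda$ is a critical value of $W-\Lambda$ on some face. By Sard's theorem, for given $\tilde V$ and $\theta_i$, static vacua exist only for a null set of values of $\Lambda$.

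## 3 Models with General Potential $\tilde V(\beta,\varphi)$

Let $z(t)$, $t\ge0$, be a bounded solution in $\mathcal P$, not necessarily physical. The set $\Omega$ of its limit points as $t\to\infty$ is compact and connected. It is a union of complete orbits of the flow $\Phi_t$. We first need an elementary property of such sets (compare [16]).

**LEMMA 1.** *Let $f$ be continuous on $\mathcal P$ and non-increasing along the orbits in $\Omega$. For every $c$ in the interior of $f(\Omega)$, there is a complete orbit in $\Omega$ on which $f\equiv c$.*

*Proof.* Take $c'>c$ in the interior of $f(\Omega)$. The function $f(z(t))$ passes infinitely often from below $c$ to above $c'$. So there are intervals $[t_k,\tau_k]$, with $t_k\to\infty$, on which $f\ge c$ and at whose ends $f=c$ and $f=c'$. We may assume $z(t_k)\to z'\in\Omega$.

If a subsequence of $\tau_k-t_k$ had a finite limit $\tau$, then $f(\Phi_\tau z')=c'>f(z')$, which is impossible. Hence $\tau_k-t_k\to\infty$, and $f(\Phi_tz')\ge c$ for all $t\ge0$. By monotonicity, equality holds. Any orbit in the limit set of $z'$ has the required property. ∎

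**LEMMA 2.** *Suppose that $W_1\le0$ on $\Omega$. Then either $\Omega$ consists of static vacua, or it consists of de Sitter vacua of one type $J$, with one value of $L_J$.*

*Proof.* Let $J(z)=\{j\ge2:\ x_j>0\}$. This set is constant along orbits. Suppose that $\Omega$ contains points which are not static vacua. Among these choose $z_0$ so that $J=J(z_0)$ is maximal with respect to inclusion.

a) *$L_J$ is non-increasing along every orbit in $\Omega$.* It vanishes at static vacua and on orbits with $J(z)\not\supset J$. By maximality, all remaining orbits have $J(z)=J$. On these, $W_i=0$ for $i\in E\setminus\{1\}$ and $W_1\le0$. The claim follows from (10).

b) *A complete orbit in $\Omega$ with $J(z)=J$ and constant $L_J$ is a static vacuum or a de Sitter vacuum of type $J$.* By (10), $u=0$ and $\sigma=0$ on it. Thus $\omega$ is constant, and so is $h=L_J/((m-1)\omega)$. The function $x_1(t)=x_1(0)e^{-\epsilon ht}$ is bounded for $t\in\mathbb R$, so $h=0$ or $x_1=0$. In both cases the orbit is a rest point of the stated kind.

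c) *$L_J$ is constant on $\Omega$.* Otherwise $L_J(\Omega)$ is a non-degenerate interval. By Sard's theorem, its interior contains a number $c\ne0$ such that $mc^2/(2(m-1))$ is not a critical value of $U_J$. Lemma 1 gives an orbit in $\Omega$ with $L_J\equiv c$. Since $c\ne0$, this orbit is not static and has $J(z)=J$. By b) it is a de Sitter vacuum, which contradicts (12).

By b) and c), $z_0$ is a de Sitter vacuum, so the constant value of $L_J$ is not zero. Every point of $\Omega$ is therefore non-static with $J(z)=J$, and b) applies to it. ∎

We now turn to a physical solution with maximal interval of existence $[0,t_+)$. We say that it *collapses* if $\inf_ta_i(t)=0$ for some $i$.

Suppose that it does not collapse and that $\varphi$ is bounded. Then $W$ and $S$ are bounded by (A). Equation (6) is the linear equation $\ddot v=(S+2W)v$, so $\dot v$ is bounded on finite intervals. Since $v$ is bounded below, so is $|\Theta|$ bounded on finite intervals, and by (5) so is the whole state. Hence $t_+=\infty$.

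Next, $\dot\Theta=-\Theta^2+O(1)$. A large positive $\Theta$ decreases, and a large negative $\Theta$ would diverge in finite time. Thus $\Theta$, and with it $z(t)$, is bounded on $[0,\infty)$.

Lemma 2 therefore applies whenever $\limsup W_1\le0$. The sign $h<0$ is excluded, because it would give $a_1\to0$. For analytic $W$ we show in Appendix A that a limit set of de Sitter vacua with $h>0$ is a single point. Finally, along a causal geodesic with affine parameter $\tau$ one has $(dt/d\tau)^2=c_0+\sum c_ia_i^{-2}$ with constants $c_0,c_i\ge0$. This is bounded, so the geodesic is future complete.

The assumption on $\varphi$ is unnecessary if $W=W_0(\beta)+U(\varphi)$ with $U\to+\infty$ as $|\varphi|\to\infty$. Indeed, on a non-collapsing solution $W_0$ is bounded, and $e=\frac12|\pi|^2+U$ satisfies

$$\dot e=-\Theta|\pi|^2,\qquad\Theta^2\ge2e+2W_0 .$$

Choose $e_0>e(0)$ so large that $|\Theta|\ge1$ whenever $e\ge e_0$. If $e$ ever exceeds $e_0$, then at some time $e>e_0$ and $\Theta\le-1$. Both inequalities persist afterwards. Since $v$ is bounded below, $\int|\Theta|\,dt$ is then finite. Now $\dot e\le2|\Theta|(e-\min U)$ shows that $e$ is bounded. So $\varphi$ is bounded in any case.

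This proves our main result.

**THEOREM I:** *Let $W$ satisfy (A), and let $d_1\ge2$. Consider a physical solution, with arbitrary initial data, along which $\varphi$ is bounded and*

$$\limsup_{t\to t_+}\ \partial W/\partial\beta^1\le0 .\tag{13}$$

*Exactly one of the following holds.*

1. *The solution collapses.*
2. *It does not collapse, and all its limit points are static vacua. This is possible only for a null set of values of $\Lambda$.*
3. *It does not collapse, and there is a subset $J\subset\{2,\dots,n\}$ such that all its limit points are de Sitter vacua of type $J$ with $h>0$. The spaces outside $J$ inflate at a common rate. Those in $J$ remain bounded, come to rest, and satisfy the master equation in the limit. If $W$ is analytic, the solution converges to a single vacuum.*

*In cases 2 and 3, $t_+=\infty$ and space-time is future causally geodesically complete. If $W=W_0(\beta)+U(\varphi)$ with $U\to+\infty$ at infinity, $\varphi$ need not be assumed bounded.*

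Condition (13) holds for *all* solutions if $\theta_1\le0$ and $\partial\tilde V/\partial\beta^1\le0$. The second inequality is the null energy condition along the external space. It is trivially true for potentials $U(\varphi)$ and for the monopole and Casimir potentials of [1]. For an external space of any curvature, (13) holds whenever $a_1\to\infty$. No energy condition is imposed along the inner spaces.

Some condition on the external space is needed, as an adaptation of the example in [18] shows. Take two copies of a space with $\theta>0$, together with $\Lambda<0$ and $\tilde V=B(a_1^{-1}+a_2^{-1})$, where $B>\sqrt{\theta|\Lambda|}$. The solutions with $a_1=a_2=a$ obey

$$N(N-1)\dot a^2=2(\Lambda a^2+2Ba-\theta).$$

They oscillate forever between two positive radii.

Let us now ask which vacua are reached from a set of data of positive measure. Near a de Sitter vacuum $P\ne0$, so (5) can be solved for $h$. We may use $x_E$, $\sigma_i=H_i-h$ ($i\in E$, $\sum_Ed_i\sigma_i=0$), $p$, $q$ and $u$ as coordinates. By (A), the equations extend to $x_E$ of either sign. From (3) and (4),

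$$\dot x_i=-\epsilon H_ix_i,\qquad\dot\sigma_i+\Theta\sigma_i=O(|x_E|),\qquad\dot p+\Theta p=0,$$

$$G(\dot u+\Theta u)=-\omega^{-2}\nabla U_J+O(|x_E|).\tag{14}$$

For the last equation one uses $G_{jk}=d_j\delta_{jk}+d_jd_k/(m-1)$ and, at $x_E=0$,

$$\sum_{k\in J}G_{jk}\Big(S-\frac{W_k}{d_k}\Big)=-W_j+\frac{2d_jW}{m-1}=-\omega^{-2}\,\partial_jU_J .$$

The linearization of (14) is block triangular. Its eigenvalues are $-\epsilon h$ for $x_E$, $-mh$ for $\sigma_i$ and $p$, and the roots of

$$\zeta^2+mh\,\zeta+\mu=0 .\tag{15}$$

Here $\mu$ runs over the eigenvalues of $\omega^{-2}G^{-1}\nabla^2U_J$. These are real and have the same signs as the eigenvalues of the Hessian $\nabla^2U_J$.

If $h>0$ and the Hessian is positive definite, all eigenvalues of the linearization have negative real part. The vacuum then attracts a neighbourhood, in agreement with [2,3]. If some $\mu<0$, then (15) has a positive root.

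In the second case we use the centre-stable manifold theorem [19, Theorem III.7]. It states the following for a fixed point of a $C^1$ local diffeomorphism with an eigenvalue of modulus greater than one. There is a neighbourhood such that all points whose forward iterates remain in it lie on a $C^1$ disc of positive codimension.

We apply this to $\Phi_1$. Countably many such neighbourhoods cover the unstable vacua. A solution converging to one of these vacua eventually stays in one of the neighbourhoods. Its initial point therefore lies in a countable union of preimages of discs under the maps $\Phi_k$, $k\in\mathbb N$. This union is a null set. Thus we have

**THEOREM II:** *A de Sitter vacuum of type $J$ with $h>0$ and positive definite Hessian $\nabla^2U_J$ attracts a non-empty open set of physical data. The data attracted by all vacua with $h>0$ whose Hessian has a negative eigenvalue form a null set. In particular, for analytic $W$, almost every solution in case 3 of Theorem I converges to a vacuum with $\nabla^2U_J\ge0$.*

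## 4 Models with Monopole Potential $\tilde V(\beta)$

We now take $\Lambda>0$, no field $\varphi$, and the Freund–Rubin potential

$$\tilde V=\sum_i\rho_i,\qquad\rho_i=A_ia_i^{-2d_i},\qquad A_i\ge0 .$$

The free field $\chi$ may be present. With $\lambda=2\Lambda/(N-1)$ we have

$$\frac{W_i}{d_i}=f_i(\beta^i)=k_ia_i^{-2}-2\rho_i,\qquad S=\lambda-\frac2{N-1}\sum_i(d_i-1)\rho_i .\tag{16}$$

Call $M_i$ *passive* if $k_i=A_i=0$. Its scale factor does not enter the equations, so we may set its $x_i$ equal to zero. Convergence will be understood in this sense. When the limit has $h>0$, the passive scale factors do tend to infinity.

In Appendix B we prove a sharp alternative, valid for all signs of the curvatures. Either $t_+<\infty$ and $\Theta\to-\infty$, or $t_+=\infty$ and $z(t)$ is bounded. The first case occurs exactly when $\Theta<-\sqrt{N\lambda}$ at some time, so it defines an open set of data.

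Assume in this section that $\theta_1\le0$. Then $W_1\le0$ everywhere, and Lemma 2 applies to every bounded solution. All vacua, static ones included, have $x_1=0$. They are given by a set $J$ of non-passive spaces and a solution of

$$f_j=S=mh^2\quad(j\in J),\qquad\Lambda=\frac{N-1}2S+\sum_{j\in J}(d_j-1)\rho_j .\tag{17}$$

Since $S\ge0$, each $j\in J$ has $k_j>0$, and hence $d_j\ge2$.

a) *The number of vacua is finite.* Regard (17) as a polynomial system for complex $S$ and $w_j=a_j^{-2}$:

$$k_jw_j-2A_jw_j^{d_j}=S,\qquad(N-1)S+2\sum_{j\in J}(d_j-1)A_jw_j^{d_j}=2\Lambda .$$

Along an unbounded sequence of solutions we could assume $|S|\to\infty$. Then $2A_jw_j^{d_j}/S\to-1$ whenever $A_j>0$. The second equation would give $N-1=\sum(d_j-1)$, the sum being over these $j$. This is impossible, since $\sum_Jd_j\le N-2$.

The complex solution set is thus bounded, and a bounded affine algebraic set is finite. As $\Omega$ is connected, every bounded solution converges to one vacuum.

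b) *Vacua with $h<0$ attract only a null set.* A solution can converge to one of them only if all spaces in $E$ are passive. We work in the phase space with the passive $x_i$ deleted. If $J\ne\emptyset$, the roots of (15) have the positive sum $-mh$. If $J=\emptyset$, then $-mh>0$ is an eigenvalue for the $\sigma_i$, since $n\ge2$. In both cases the argument used for Theorem II applies.

c) *For each $J$ there is at most one stable vacuum.* For equal dimensions, the stability of these vacua was studied in [6]. At a vacuum with $h>0$,

$$\omega^{-2}\,\partial_j\partial_kU_J=d_jf_j'\,\delta_{jk}-\frac{2S}{m-1}d_jd_k,\qquad f_j'=\frac{df_j}{d\beta^j}=4(d_j-1)\rho_j-2S .$$

By the Cauchy–Schwarz inequality, this matrix is positive semidefinite exactly when

$$f_j'>0\quad(j\in J),\qquad\gamma:=\frac{2S}{m-1}\sum_{j\in J}\frac{d_j}{f_j'}\le1 .\tag{18}$$

It is positive definite exactly when, in addition, $\gamma<1$. The first condition requires $A_j>0$. Call $J$ *admissible* if $k_j>0$ and $A_j>0$ for all $j\in J$.

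Let $J$ be admissible and non-empty. Each $f_j$ increases from $-\infty$ to a positive maximum $S_j$, and then decreases to zero. For $0\le S<S_j$ there is therefore one radius with $f_j=S$ and $f_j'>0$. Along this branch $\rho_j(S)$ decreases, and $f_j'$ decreases to zero as $S\to S_j$. Hence $\gamma(S)$ increases strictly from $0$ to $\infty$ on $[0,\min S_j)$. It equals $1$ at a single point $S_J^*$.

The remaining equation in (17) is $\Lambda=\Lambda_J(S)$, where

$$\Lambda_J(S)=\frac{N-1}2S+\sum_{j\in J}(d_j-1)\rho_j(S).$$

Using $d\rho_j/dS=-2d_j\rho_j/f_j'$ and $4(d_j-1)\rho_j=f_j'+2S$, we find

$$\frac{d\Lambda_J}{dS}=\frac{N-1}2-\sum_{j\in J}\Big(\frac{d_j}2+\frac{d_jS}{f_j'}\Big)=\frac{m-1}2(1-\gamma).$$

So $\Lambda_J$ increases strictly on $[0,S_J^*]$, between the values

$$\Lambda_J^-=\sum_{j\in J}(d_j-1)A_j\Big(\frac{k_j}{2A_j}\Big)^{d_j/(d_j-1)},\qquad\Lambda_J^+=\Lambda_J(S_J^*).\tag{19}$$

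For $J=\emptyset$ we put $\Lambda_J^-=0$ and $\Lambda_J^+=\infty$.

An expanding vacuum $z_J$ of type $J$ with positive definite Hessian thus exists exactly when $J$ is admissible and $\Lambda_J^-<\Lambda<\Lambda_J^+$. It is then unique. A degenerate semidefinite Hessian occurs only at $\Lambda=\Lambda_J^+$. A static vacuum occurs only at $\Lambda=\Lambda_J^-$, which is the fine tuning found in [1].

Together with Theorem II, this gives

**THEOREM III:** *Consider the monopole model with $\Lambda>0$, $d_1\ge2$ and $\theta_1\le0$, and with arbitrary inner curvatures. Every solution either collapses in finite proper time with $\Theta\to-\infty$, or converges to one of the finitely many solutions of (17).*

*Suppose that $\Lambda$ differs from the finitely many numbers $\Lambda_J^\pm$. Then, outside a closed null set of data, every solution either collapses in finite time or converges to a vacuum $z_J$, where $J$ is admissible and $\Lambda_J^-<\Lambda<\Lambda_J^+$. There are at most $2^{n-1}$ such vacua, and each attracts a non-empty open set of data.*

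For these $\Lambda$ we obtain a necessary and sufficient condition. All inner spaces compactify on a set of data of positive measure if and only if each has positive curvature and carries a monopole, and $\Lambda$ lies in the window (19) for $J=\{2,\dots,n\}$.

For example, take $d_1=3$ and one inner unit two-sphere. Then $S_J^*=1/(9A)$, and the window is $1/4<A\Lambda<1/3$. This is the known range of linear stability [5,8]. Inside it, almost every solution collapses, or tends to $dS_4\times S^2$, or tends to six-dimensional de Sitter expansion. These are the outcomes seen numerically in [8] for data near the unstable vacuum.

## 5 Free Scalar Field with Arbitrary Curvatures: $\tilde V\equiv0$

Let $\tilde V\equiv0$, $\Lambda>0$ and all $d_i\ge2$. Now no condition on the external space is needed. With $y_i=k_ia_i^{-2}$, equation (3) becomes

$$\dot H_i+\Theta H_i=\lambda-y_i .\tag{20}$$

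If some $k_i\le0$, we relabel that space as $M_1$ and use Theorem III. So let all $k_i>0$. By Appendix B, it suffices to consider a bounded solution.

If some $a_i\to\infty$, we relabel that space as $M_1$ and use Lemma 2. Static vacua do not exist, since $S=\lambda\ne0$. The de Sitter vacua are isolated, being given by $y_j=\lambda=mh^2$, so the solution converges to one of them. Assume from now on that no $a_i$ tends to infinity.

For a pair $i,j$ put $\delta=\frac12\ln(y_j/y_i)$. By (20),

$$\ddot\delta+\Theta\dot\delta=y_j-y_i,\qquad\frac d{dt}\big(v\,\delta\dot\delta\big)=v\dot\delta^2+v\,\delta\,(y_j-y_i)\ge0 .\tag{21}$$

Hence $\delta^2$ is eventually monotone, and $\delta$ has a limit in $[-\infty,\infty]$. An infinite limit would force $y_i\to0$ or $y_j\to0$, which we have excluded.

If the limit is finite, $\Omega$ contains an orbit with $y_i,y_j>0$, on which $\delta$ is constant and equal to this limit. By (21), $y_i=y_j$ on that orbit. Thus $\delta\to0$ for every pair.

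On $\Omega$ all $y_i$ therefore have a common value $y$, which does not vanish identically. Where $y>0$, all $H_i$ have a common value $H$. Since $pv$ is conserved, $p=cy^{N/2}$ on $\Omega$ with one constant $c$. The orbits in $\Omega$ with $y>0$ satisfy

$$\dot y=-2Hy,\qquad\dot H=-\frac{yF'(y)}{N(N-1)},\qquad N(N-1)H^2=F(y):=2\Lambda-Ny+c^2y^N .$$

This is a one-dimensional mechanical problem for $\ln y$. The function $F$ is convex and $F(0)>0$.

The expanding vacuum with $J=\emptyset$ does not belong to $\Omega$. Otherwise, by Theorem II, the solution would converge to it. So no orbit in $\Omega$ has $y\to0$ with $H>0$ in the future. Moreover, $y$ is bounded on each orbit in both time directions. There are three cases.

a) $F$ has no positive zero. Then $y$ is unbounded on every orbit with $y>0$.

b) The zeros of $F$ are simple. Orbits below the first zero bounce and tend to the expanding vacuum. Orbits above the second zero, if there is one, are unbounded.

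c) $F$ has a double zero. From $F=F'=0$ it lies at $y=\lambda$, with $p^2=\lambda$. The only permitted orbits with $y>0$ are this rest point and the orbit on which $y$ increases strictly from $0$ to $\lambda$.

Only c) is possible. In that case $-y$ is non-increasing along the orbits in $\Omega$, and no orbit has a constant value of $y$ in $(0,\lambda)$. By Lemma 1, $y$ is constant on $\Omega$. The solution thus converges to the Einstein static universe $y_i=p^2=\lambda$, $H_i=0$.

At this point (5) can be solved for $p$, and the linearization of (21) is $\ddot\delta=2\lambda\delta$. So this point attracts only a null set. The same is true of the de Sitter vacua with $J\ne\emptyset$, because $f_j'=-2\lambda<0$ violates (18). We have proved

**THEOREM IV:** *Let $\Lambda>0$, $\tilde V\equiv0$ and all $d_i\ge2$, with arbitrary signs of all curvatures. In vacuum or with a free scalar field, every solution does one of the following.*

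1. *It collapses in finite proper time with $\Theta\to-\infty$.*
2. *It converges to a de Sitter vacuum with $h^2=\lambda/m$ and with $\theta_j/(d_ja_j^2)=2\Lambda/(N-1)$ for all $j$ in a proper subset $J$ of $\{1,\dots,n\}$.*
3. *It converges to the Einstein static universe. This requires a non-trivial scalar field and all $\theta_i>0$.*

*Outside a closed null set of data, the solution either collapses in finite time or has $H_i\to\sqrt{\lambda/N}$ for all $i$.*

The relation in case 2 is the fine tuning of [1, Theorem II]. For products of Einstein spaces, Theorem IV is a no-hair theorem without the curvature restriction of [10].

## 6 Conclusions

The master equation was derived in [1] as a necessary condition for exactly static inner spaces. We have shown that it describes the final state of all non-collapsing solutions with bounded scalar fields, for any number of factor spaces and any potential satisfying (A), provided (13) holds. In particular, there are no persistent oscillations and no recurrent transitions between compactifications of different dimension. Among non-degenerate expanding vacua, exactly the minima of $U_J$ attract sets of positive measure. For the monopole and free-field models, the classification covers all initial data.

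All statements concern the metric ansatz (1). Some vacua which are stable here have inhomogeneous instabilities [5,6]. Potentials which diverge as a scale factor tends to infinity are outside (A). We have not described the geometry near the collapse.

## Appendix A: Convergence for Analytic Potentials

We adapt the argument of Haraux and Jendoubi [17]. Suppose that $\Omega$ consists of de Sitter vacua of type $J$ with $h>0$, and write $U=U_J$.

For large $t$, the quantities $H_i$ ($i\in E$), $\Theta$, $\omega$ and $L_J$ lie between positive constants. By (14), $x_E$ and $\sigma$ are $O(e^{-ct})$ for some $c>0$.

The limit points of $q(t)$ form a compact set of critical points of $U$. By (12) they have a common critical value $U_*$. The Łojasiewicz inequality [20], together with compactness, gives $\alpha\in(0,\frac12]$ and $C$ such that

$$|U-U_*|^{1-\alpha}\le C|\nabla U|$$

in a neighbourhood of this set. Put $r=e^{-ct/4}$ and $R=|u|+|\nabla U|+r$, and define

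$$\mathcal E=\frac m{2(m-1)}L_J^2-U_*+\eta\,u\cdot\nabla U+r^2 .$$

By (10) and (14), there are positive constants such that

$$\frac d{dt}L_J^2\le-c_1|u|^2+O(e^{-ct}),\qquad\frac d{dt}(u\cdot\nabla U)\le-c_2|\nabla U|^2+C|u|^2+O(e^{-ct}).$$

For small $\eta>0$ and large $t$, it follows that $\dot{\mathcal E}\le-c_3R^2$. Since $\mathcal E\to0$, we have $\mathcal E>0$.

By (9), $\mathcal E\le|U-U_*|+CR^2$. As $2(1-\alpha)\ge1$ and $R$ is bounded, this gives $\mathcal E^{1-\alpha}\le CR$. Therefore

$$-\frac d{dt}\mathcal E^\alpha\ge c_4R\ge c_4|u| .$$

Thus $\int^\infty|u|\,dt<\infty$, and $q$ converges. Then $\omega$ and $h=(L_J/\omega-\psi)/(m-1)$ converge too, and $\Omega$ is a single point.

## Appendix B: Bounds for the Monopole Model

Put $T=\sum d_iH_i^2+p^2$ and $Y=\lambda-S$. Then $T\ge\Theta^2/N$, and $Y\ge0$ by (16). Equation (6) gives

$$\dot\Theta=\lambda-T-Y\le\lambda-\Theta^2/N .\tag{22}$$

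So $\Theta$ is bounded above.

Suppose first that $\Theta$ is also bounded below on $[0,t_+)$. By (22), $\int_I(T+Y)\,dt\le C$ on every interval $I$ of length at most $3$. By the Cauchy–Schwarz inequality, each $\beta^i$ varies by at most a constant on $I$. If $t_+$ were finite, then $\beta$, $W$ and $T=\Theta^2-2W$ would be bounded, and the solution could be continued. Hence $t_+=\infty$.

Given $t$, choose $t_1\in[t,t+1]$ and $t_2\in[t+2,t+3]$ at which $T\le C$. Integrating $\dot H_i+\Theta H_i=\lambda-Y-f_i$ gives

$$\Big|\int_{t_1}^{t_2}f_i\,dt\Big|\le C',$$

with $C'$ independent of $t$. For a non-passive space, $f_i$ tends to $+\infty$ or to $-\infty$ as $\beta^i\to-\infty$. On $[t_1,t_2]$, which has length at least $1$, $\beta^i$ stays within a fixed distance of $\beta^i(t)$. So $\beta^i(t)$ is bounded below. Then $W$ and $T$ are bounded, and so is $z(t)$ with the passive $x_i$ set to zero.

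This covers all solutions which never reach $\Theta<-\sqrt{N\lambda}$. If that inequality holds at some time, (22) shows that $\Theta$ decreases afterwards and that $t_+<\infty$. By the preceding argument $\Theta$ cannot be bounded below, so $\Theta\to-\infty$. Such a solution collapses, since non-collapsing solutions have $t_+=\infty$ by Section 3.

## References

[1] U. Bleyer and A. Zhuk, *On spontaneous compactification in multidimensional cosmology*, arXiv preprint (May 1994).

[2] K. Maeda, Class. Quantum Grav. **3** (1986) 233.

[3] U. Günther and A. Zhuk, Phys. Rev. D **56** (1997) 6391; *Stabilization of internal spaces in multidimensional cosmology*, hep-ph/0002009.

[4] P. G. O. Freund and M. A. Rubin, Phys. Lett. B **97** (1980) 233.

[5] R. Bousso, O. DeWolfe and R. C. Myers, Found. Phys. **33** (2003) 297.

[6] A. R. Brown and A. Dahlen, *Spectrum and stability of compactifications on product manifolds*, arXiv:1310.6360.

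[7] C. R. Contaldi, L. Kofman and M. Peloso, JCAP **0408** (2004) 007.

[8] C. Krishnan, S. Paban and M. Žanić, *Evolution of gravitationally unstable de Sitter compactifications*, hep-th/0503025.

[9] M. Corman, W. E. East and M. C. Johnson, *Nonlinear dynamics of flux compactification*, arXiv:2105.06434.

[10] R. M. Wald, Phys. Rev. D **28** (1983) 2118.

[11] A. D. Rendall, Class. Quantum Grav. **21** (2004) 2445.

[12] L. Andersson and J. M. Heinzle, Adv. Theor. Math. Phys. **11** (2007) 371.

[13] D. Fajman and K. Kröncke, *The Einstein-Λ flow on product manifolds*, arXiv:1608.03575.

[14] G. Shiu, F. Tonioni and H. V. Tran, *Late-time attractors and cosmic acceleration*, arXiv:2306.07327.

[15] J. Wainwright and G. F. R. Ellis (eds.), *Dynamical Systems in Cosmology*, Cambridge University Press, 1997.

[16] M. Benaïm, *Dynamics of stochastic approximation algorithms*, Séminaire de Probabilités XXXIII, Lecture Notes in Math. **1709** (1999) 1.

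[17] A. Haraux and M. A. Jendoubi, J. Differential Equations **144** (1998) 313.

[18] P. W. Graham, B. Horn, S. Kachru, S. Rajendran and G. Torroba, *A simple harmonic universe*, arXiv:1109.0282.

[19] M. Shub, *Global Stability of Dynamical Systems*, Springer, 1987.

[20] S. Łojasiewicz, *Une propriété topologique des sous-ensembles analytiques réels*, in *Les Équations aux Dérivées Partielles*, CNRS, Paris, 1963, p. 87.
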